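\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newcommand{\KHaus}{{\sf KHaus}}
\newcommand{\Fin}{{\sf Fin}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dom}{\mathfrak{d}}
\newcommand{\cont}{\mathfrak{c}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Modal operators and normal functors]{Modal Operators and Universality Problems for Normal Functors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{54B30; 54B20; 54C30; 03B45; 03E17}
\keywords{normal functor, compact Hausdorff space, modal operator, universal functor, zero-dimensional functor, dominating number}

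\begin{document}

\begin{abstract}
Shchepin's normal functors are the standard setting for the study of functorial constructions on compact Hausdorff spaces. Three problems of the Lviv topological seminar ask whether some normal functor contains all others, whether some normal functor maps onto all others, and whether each normal functor is a quotient of a zero-dimensional one. We solve the three problems. Our tool is a class of operators, akin to the modal operators on rings of continuous functions introduced by Bezhanishvili, Carai, and Morandi, general enough to represent the points of every normal functor.

The first two answers are negative. The least number of normal functors needed to contain all normal functors is the dominating number $\dom$, and the least number needed to map onto all of them is the cardinality $\cont$ of the continuum. The third answer is positive in a strong form: there is one zero-dimensional normal functor $U$ such that every normal functor, and even every weakly normal functor, is a quotient of a zero-dimensional normal subfunctor of $U$.
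\end{abstract}

\maketitle

\section{Introduction}

In general topology, constructions such as powers, symmetric powers, the Vietoris space, and the space of probability measures are studied together as endofunctors of the category $\KHaus$ of compact Hausdorff spaces. This point of view is due to Shchepin \cite{Shc81}, who isolated the properties that these functors share and called a functor with these properties \emph{normal}. Omitting one or another of his conditions gives the wider classes of weakly normal and almost normal functors. The resulting theory is the subject of the monograph \cite{TZ99}.

Normal functors preserve weight, so it is natural to compare them with compact metrizable spaces. Among those spaces the Hilbert cube contains all others, and the zero-dimensional Cantor set maps onto all nonempty ones. Banakh, Bokalo, Guran, Radul, and Zarichnyi \cite{BBGRZ07} asked whether these facts have functorial counterparts. We restate their questions in our own words.
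\begin{enumerate}
\item[(Q1)] Is there a \emph{universal} normal (weakly normal, almost normal) functor, that is, one into which every normal functor embeds?
\item[(Q2)] Is there a \emph{couniversal} such functor, that is, one of which every normal functor is a quotient?
\item[(Q3)] Is every normal functor a quotient of a zero-dimensional normal functor?
\end{enumerate}

We know of no earlier answer to any of them. The closest results concern special families. Radul \cite{Rad03} (see also \cite{RR08}) solved a problem of Zarichnyi by constructing a normal functor that contains all the Hartman--Mycielski functors $HM_n$, and in \cite{Rad01} he represented Lawson monads by functionals. To go further one needs a uniform description of the points of an arbitrary normal functor, and a supply of normal functors rich enough for diagonal arguments.

We obtain both by working with operators on continuous functions, in the spirit of Bezhanishvili, Carai, and Morandi \cite{BCM19,BCM22}. They replace a closed set $A\subseteq X$ by the modal operator $\Box_A$ which sends $u\in C(X)$ to its minimum on $A$, and describe such operators by identities. In this way continuous functions take over the role that clopen sets play for Stone spaces. Our operators have prescribed behavior on constants and satisfy an inequality resembling $|\Box_Au-\Box_Av|\le\Diamond_A|u-v|$, but with a modulus of continuity. These operators form normal functors. A variant of the inequality expresses preservation of preimages, and it yields a scale of normal functors, indexed by $\N^\N$, such that each normal functor embeds into some member of the scale.

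We then show that the modulus cannot be removed by changing the representation. This answers (Q1) in the negative, and identifies the least size of a jointly universal family as the dominating number $\dom$ (Theorem~\ref{thm: universal}). On the other hand, every operator can be approximated by joins of boxes drawn from finite lattices. From this we derive a positive answer to (Q3), with all the covers lying in a single zero-dimensional normal functor (Theorem~\ref{thm: cover}). Finally, we answer (Q2) in the negative by showing that the least size of a jointly couniversal family is $\cont$ (Theorem~\ref{thm: couniversal}).

Several ingredients have precedents. Functional representations of the Vietoris functor go back at least to \cite{Rad97}. Nonexpanding functionals, whose modulus is linear, were studied in \cite{Cam02,KR12}; the functor they form does not preserve preimages (see \cite[Sec.~1]{BKM11}). Passing from a function on $F(Y)$ to an operator on $Y$-valued maps is the method of predicate liftings in coalgebraic logic \cite{Sch08}. The antichain in Section~\ref{sec: couniversal} is of a kind familiar from the study of minors of finite functions \cite{Pip02}.

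\section{Normal functors}\label{sec: normal}

In this section we recall the basic definitions (see \cite{Shc81,TZ99}) and prove some general lemmas, the last of which builds normal functors from data on finite spaces. Lemmas~\ref{lem: modulus}--\ref{lem: compactness} are standard in substance, and we include their short proofs.

Maps between compact Hausdorff spaces are assumed to be continuous. We write $w(X)$ for the weight of $X$ and $\Fin$ for the full subcategory of $\KHaus$ consisting of finite spaces, and we view $n\in\N$ as the space $\{0,\dots,n-1\}$. A \emph{Stone space} is a zero-dimensional compact Hausdorff space. It is the inverse limit of its \emph{finite quotients}, that is, of its maps onto finite spaces.

\begin{definition}
Let $F:\KHaus\to\KHaus$ be a functor.
\begin{enumerate}
\item $F$ is \emph{monomorphic} if it preserves one-to-one maps, and \emph{epimorphic} if it preserves onto maps. If $F$ is monomorphic and $A$ is closed in $X$, we regard $F(A)$ as a subspace of $F(X)$.
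\item $F$ is \emph{continuous} if it preserves limits of directed inverse systems.
\item A monomorphic $F$ \emph{preserves intersections} if $F(\bigcap A_i)=\bigcap F(A_i)$ for each family of closed sets. It \emph{preserves preimages} if $(Fh)^{-1}(F(B))=F(h^{-1}(B))$ for each $h:X\to Y$ and closed $B\subseteq Y$.
\item We call $F$ \emph{admissible} if it is monomorphic, continuous, preserves intersections, $F(\varnothing)=\varnothing$, $F(1)$ is a singleton, and $w(F(X))=w(X)$ for each infinite $X$.
\item An admissible functor is \emph{weakly normal} if it is epimorphic, \emph{almost normal} if it preserves preimages, and \emph{normal} if it has both properties.
\item $F$ is \emph{zero-dimensional} if it sends Stone spaces to Stone spaces.
\end{enumerate}
\end{definition}

A \emph{subfunctor} of $H$ is a choice of closed sets $F(X)\subseteq H(X)$ such that $Hh(F(X))\subseteq F(Y)$ for each $h:X\to Y$. We say that $F$ \emph{embeds} into $G$ if there is a natural transformation $F\to G$ with one-to-one components, and that $F$ is a \emph{quotient} of $G$ if there is a natural transformation $G\to F$ with onto components. The functor $\V$ of nonempty closed subsets with the Vietoris topology is normal, and so is a countable product of normal functors.

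\begin{notation}
Let $I=[0,1]$ and $Q=\prod_{n\in\N}[0,2^{-n}]$. Products of metric spaces carry the supremum metric $d$, so $Q$ has diameter $1$. Let $\iota:I\to Q$ be the isometry $s\mapsto(s,0,0,\dots)$. We identify $q\in Q$ with the constant map with value $q$. For maps $f,g$ from $X$ to a metric space, $d(f,g)\in C(X)$ is their pointwise distance and $\|f-g\|$ is its supremum. For a compact metric space $Y$ and $\delta\ge0$ let
\[
\Delta_\delta(Y)=\{(y,y')\in Y\times Y\mid d(y,y')\le\delta\},
\]
with projections $\pi_1,\pi_2$.
\end{notation}

By Tietze's theorem, a map from a closed subset of $X$ to $Q$ extends to $X$. By the Stone--Weierstrass theorem, if $X=\varprojlim X_i$ with projections $p_i$, then the maps $fp_i$ with $f\in C(X_i,Q)$ are uniformly dense in $C(X,Q)$. The same holds with $I$ in place of $Q$.

The first lemma is a quantitative form of a result of Shchepin (see \cite[2.2.3]{TZ99}).

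\begin{lemma}\label{lem: modulus}
Let $F$ be monomorphic and preserve intersections, let $Y$ be a compact metric space, and let $\varphi$ be a continuous map from $F(Y)$ to a metric space. There is a nondecreasing function $m_\varphi$ with $\lim_{\delta\to0}m_\varphi(\delta)=m_\varphi(0)=0$ such that
\[
d\big(\varphi(Ff(a)),\varphi(Fg(a))\big)\le m_\varphi(\|f-g\|)
\]
for all $X$, all $a\in F(X)$, and all $f,g:X\to Y$.
\end{lemma}

\begin{proof}
For $c\in F(Y\times Y)$ let $D(c)=d(\varphi(F\pi_1(c)),\varphi(F\pi_2(c)))$, and let $m_\varphi(\delta)$ be the supremum in $[0,\infty)$ of $D$ on $F(\Delta_\delta(Y))$. The inequality holds because $(f,g)$ maps $X$ into $\Delta_{\|f-g\|}(Y)$. The continuous function $D$ vanishes on $F(\Delta_0(Y))=\bigcap_{\delta>0}F(\Delta_\delta(Y))$. By compactness, for each $\varepsilon>0$ the open set $\{c\mid D(c)<\varepsilon\}$ contains some $F(\Delta_\delta(Y))$ with $\delta>0$.
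\end{proof}

If $F$ is monomorphic and $F(1)$ is a singleton, we let $\eta_X(x)\in F(X)$ be the unique point of $F(\{x\})$, and write $\eta$ for $\eta_Q$. Then $Fq(a)=\eta(q)$ for each constant $q:X\to Q$ and each $a\in F(X)$.

\begin{lemma}\label{lem: separate}
Let $F$ satisfy the conditions for admissibility, except possibly the one on weight.
\begin{enumerate}
\item The maps $Ff$ with $f\in C(X,Q)$ separate the points of $F(X)$.
\item $\eta_X:X\to F(X)$ is an embedding. In particular, $w(X)\le w(F(X))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1). The space $X$ embeds into an infinite power of $Q$. This power is the inverse limit of its finite subpowers, which are homeomorphic to $Q$. Now use that $F$ is monomorphic and continuous.

(2). Applying Lemma~\ref{lem: modulus} to constant maps shows that $\varphi\eta$ is continuous for each $\varphi\in C(F(Q))$, so $\eta$ is continuous. By (1) and compactness, the maps $Ff$ generate the topology of $F(X)$. Since $Ff\circ\eta_X=\eta f$, the map $\eta_X$ is continuous. It is one-to-one because $F(\{x\})\cap F(\{y\})=F(\varnothing)=\varnothing$ for $x\ne y$.
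\end{proof}

\begin{lemma}\label{lem: compactness}
Let $H$ be continuous, $X=\varprojlim X_i$ with projections $p_i$, $C\subseteq H(X)$ closed, and $a\in H(X)$. If $Hp_i(a)\in Hp_i(C)$ for each $i$, then $a\in C$.
\end{lemma}

\begin{proof}
The sets $\{b\in C\mid Hp_i(b)=Hp_i(a)\}$ are nonempty, closed, and down-directed. They have a common point, which equals $a$ since $H$ is continuous.
\end{proof}

\begin{lemma}\label{lem: subfunctor}
Let $H$ be almost normal. Each epimorphic subfunctor $F$ of $H$ with $F(1)\ne\varnothing$ is normal.
\end{lemma}

\begin{proof}
We first show that for closed $A\subseteq X$,
\begin{equation}\label{eq: restrict}
F(X)\cap H(A)=F(A).
\end{equation}
The inclusion $\supseteq$ is clear. Let $a\in F(X)\cap H(A)$, so $A\ne\varnothing$. Suppose that $X$ is a Stone space. For each finite quotient $h:X\to Y$ there is $r:Y\to A$ with $hrh=h$ on $A$. Then $H(rh)(a)\in F(A)$, and this point has the same image under $Hh$ as $a$ because $a\in H(A)$. By Lemma~\ref{lem: compactness}, $a\in F(A)$. For arbitrary $X$, take a map $\pi$ from a Stone space $Z$ onto $X$, and write $a=H\pi(b)$ with $b\in F(Z)$. Since $H$ preserves preimages, $b\in H(\pi^{-1}(A))$. By the Stone case $b\in F(\pi^{-1}(A))$, and so $a\in F(A)$.

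By \eqref{eq: restrict}, $F$ inherits from $H$ the preservation of intersections and preimages. Let $X=\varprojlim X_i$. A thread of $\varprojlim F(X_i)$ has the form $(Hp_i(a))$ for a unique $a\in H(X)$, and
\[
Hp_i(a)\in F(X_i)\cap H(p_i(X))=F(p_i(X))=Hp_i(F(X)).
\]
Therefore, $a\in F(X)$ by Lemma~\ref{lem: compactness}, so $F$ is continuous. The remaining conditions are inherited from $H$, using Lemma~\ref{lem: separate}(2) for weight.
\end{proof}

\begin{proposition}\label{prop: extension}
Let $H$ be almost normal and let $S$ be a subfunctor of $H|_\Fin$ with $S(1)\ne\varnothing$. There is a normal subfunctor $\widehat S$ of $H$ which agrees with $S$ on $\Fin$ and contains each epimorphic subfunctor $F$ of $H$ with $F|_\Fin\subseteq S$.
\end{proposition}

\begin{proof}
For a Stone space $Z$, let $S'(Z)$ consist of those $a\in H(Z)$ such that $Hh(a)\in S(Y)$ for each map $h$ from $Z$ to a finite space $Y$. This defines a subfunctor of $H$ on Stone spaces, which agrees with $S$ on $\Fin$.

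We show that $S'$ preserves onto maps. Let $g:Z'\to Z$ be onto and $a\in S'(Z)$. If $h:Z\to Y$ is a finite quotient and $s:Y\to Z'$ is a section of $hg$, then $b=H(sh)(a)$ lies in $S'(Z')$ and $Hh(Hg(b))=Hh(a)$. By Lemma~\ref{lem: compactness}, $a\in Hg(S'(Z'))$.

For $X\in\KHaus$, take a map $\pi$ from a Stone space $Z$ onto $X$ and set $\widehat S(X)=H\pi(S'(Z))$. Let $f:X\to X'$, let $\pi'$ map a Stone space $Z'$ onto $X'$, and form the pullback
\[
\begin{tikzcd}[column sep=4pc]
Z'' \arrow[r,"p'"] \arrow[d,"p"'] & Z' \arrow[d,"\pi'"] \\
Z \arrow[r,"f\pi"'] & X'.
\end{tikzcd}
\]
Then $Z''$ is a Stone space and $p$ is onto, so
\[
Hf\big(H\pi(S'(Z))\big)=H(\pi'p')(S'(Z''))\subseteq H\pi'(S'(Z')).
\]
Taking $f$ to be the identity shows that $\widehat S(X)$ does not depend on $\pi$; in particular, $\widehat S$ extends $S'$. Taking $f$ arbitrary shows that $\widehat S$ is a subfunctor. If $f$ is onto, we may take $\pi'=f\pi$, so $\widehat S$ is epimorphic. Thus, $\widehat S$ is normal by Lemma~\ref{lem: subfunctor}. Finally, if $F$ is as in the statement, then $F(Z)\subseteq S'(Z)$, and hence $F(X)=H\pi(F(Z))\subseteq\widehat S(X)$.
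\end{proof}

\section{Modal operators with a modulus}\label{sec: operators}

In this section we introduce the operators on which the paper is based, and show that they give rise to weakly normal, almost normal, and normal functors.

For $A\in\V(X)$ and $u\in C(X)$ let
\[
\Box_Au=\min u(A)\quad\mbox{and}\quad\Diamond_Au=\max u(A).
\]
These are the values at a point $x$ of the operators $\Box_R$ and $\Diamond_R$ of \cite[Sec.~3]{BCM19}, where $A=R[x]$. Both depend continuously on $A$. Moreover, for $h:X\to Y$ and $v\in C(Y)$,
\begin{equation}\label{eq: natural}
\Box_{h(A)}v=\Box_A(vh)\quad\mbox{and}\quad\Diamond_{h(A)}v=\Diamond_A(vh),
\end{equation}
and for $u,v\in C(X)$ we have the following real-valued form of the modal axiom $\sf K$:
\begin{equation}\label{eq: K}
|\Box_Au-\Box_Av|\le\Diamond_A|u-v|.
\end{equation}
We will weaken \eqref{eq: K} by means of the following moduli.

\begin{definition}
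For $\alpha\in\N^\N$ and $t\ge0$ let
\[
\omega_\alpha(t)=\sup_{k\in\N}\,2^{-k}\min\{1,(\alpha(k)+1)t\}.
\]
\end{definition}

Each $\omega_\alpha$ is nondecreasing and subadditive, and tends to $\omega_\alpha(0)=0$ as $t\to0$. Hence it is continuous. Also, $\omega_\alpha(t)\ge t$ for $t\in I$, and $\alpha\le\beta$ implies $\omega_\alpha\le\omega_\beta$.

\begin{lemma}\label{lem: omega}
\begin{enumerate}
\item[]
\item If $m:I\to I$ satisfies $\lim_{t\to0}m(t)=m(0)=0$, then $m\le\omega_\alpha$ for some $\alpha$.
\item \emph{(McShane \cite{McS34})} Let $\lambda$ be a function from a nonempty subset of a metric space to a compact interval $J$, with $|\lambda(x)-\lambda(y)|\le\omega_\alpha(d(x,y))$ for all $x,y$. Then $\lambda$ has a $J$-valued extension to the whole space satisfying the same inequality.
\end{enumerate}
\end{lemma}

\begin{proof}
(1). Choose $\alpha(k)$ so that $m(t)\le2^{-k-1}$ whenever $(\alpha(k)+1)t\le1$. If $m(t)>0$, take $k$ with $2^{-k-1}<m(t)\le2^{-k}$. Then $(\alpha(k)+1)t>1$, so $\omega_\alpha(t)\ge2^{-k}\ge m(t)$.

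(2). Send $x$ to the minimum of $\max J$ and $\inf_y\big(\lambda(y)+\omega_\alpha(d(x,y))\big)$.
\end{proof}

\begin{definition}\label{def: operator}
Let $(K,e)$ be one of the following two pairs:
\[
K=Q\times Q,\ \ e(q)=(q,0);\qquad\qquad K=[-1,1],\ \ e(q)=0.
\]
An \emph{$\alpha$-operator} on a nonempty $X\in\KHaus$ is a function $\nu:C(X,Q)\to K$ such that for all $q\in Q$ and $f,g\in C(X,Q)$:
\begin{enumerate}
\item[(O1)] $\nu(q)=e(q)$.
\item[(O2)] $d(\nu(f),\nu(g))\le\omega_\alpha(\|f-g\|)$.
\end{enumerate}
The $\alpha$-operators form a closed subspace of $K^{C(X,Q)}$, which we denote by $W_\alpha(X)$ for the first pair and by $N_\alpha(X)$ for the second. Both spaces are defined to be empty if $X=\varnothing$. We make $W_\alpha$ and $N_\alpha$ into functors by letting $h:X\to Y$ send $\nu$ to the operator $f\mapsto\nu(fh)$.
\end{definition}

\begin{lemma}\label{lem: operators}
Let $O$ be $W_\alpha$ or $N_\alpha$.
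\begin{enumerate}
\item $O$ is monomorphic, epimorphic, and continuous, $O(1)$ is a singleton, and $w(O(X))\le w(X)$ for infinite $X$.
\item For $A\in\V(X)$ and $\nu\in O(X)$, the following are equivalent.
\begin{enumerate}
\item $\nu\in O(A)$.
\item $d(\nu(f),\nu(g))\le\omega_\alpha(\Diamond_Ad(f,g))$ for all $f,g\in C(X,Q)$.
\item $\nu(f)=\nu(g)$ whenever $f$ and $g$ agree on $A$.
\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
(1). That $O$ is monomorphic follows from Tietze's theorem. If $h:X\to Y$ is onto, then $f\mapsto fh$ embeds $C(Y,Q)$ isometrically into $C(X,Q)$ and preserves constants. Applying Lemma~\ref{lem: omega}(2) in each coordinate of $K$ shows that $Oh$ is onto. We have $O(1)=\{e\}$ because $e$ is nonexpansive and $\omega_\alpha(t)\ge t$ on $I$. If $X$ is infinite, then $C(X,Q)$ has a dense subset of size at most $w(X)$. An operator is determined by its values on this subset, which gives the bound on weight.

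Let $X=\varprojlim X_i$, with bonding maps $p_{ij}:X_j\to X_i$. If $X=\varnothing$, then some $X_i$ is empty and there is nothing to prove. Otherwise, let $(\nu_i)$ be a thread and $f,g\in C(X_i,Q)$. For each $j\ge i$,
\[
d(\nu_i(f),\nu_i(g))=d(\nu_j(fp_{ij}),\nu_j(gp_{ij}))\le\omega_\alpha(\|fp_{ij}-gp_{ij}\|).
\]
Since $\bigcap_jp_{ij}(X_j)=p_i(X)$, the right side converges to $\omega_\alpha(\|fp_i-gp_i\|)$. As the system is directed, $\nu(fp_i)=\nu_i(f)$ defines a function satisfying (O1) and (O2) on a dense subset of $C(X,Q)$. It extends uniquely to an $\alpha$-operator. Thus, $O(X)\to\varprojlim O(X_i)$ is a continuous bijection, and hence a homeomorphism.

(2). Clearly (a) implies (b) and (b) implies (c). Assume (c), and let $\delta=\Diamond_Ad(f,g)$. Define $g'$ coordinatewise by $g'_n=(g_n\vee(f_n-\delta))\wedge(f_n+\delta)$. Each value of $g'_n$ lies between the corresponding values of $f_n$ and $g_n$, so $g'\in C(X,Q)$. Moreover, $g'=g$ on $A$ and $\|f-g'\|\le\delta$. This proves (b). By Tietze's theorem and (b), $f|_A\mapsto\nu(f)$ is an $\alpha$-operator on $A$, which proves (a).
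\end{proof}

\begin{proposition}\label{prop: W}
$W_\alpha$ is weakly normal.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem: operators}(1) and~\ref{lem: separate}(2), only intersections need to be checked. Let $\nu\in W_\alpha(A)\cap W_\alpha(B)$. If $f=g$ on $A\cap B$, there is $f'\in C(X,Q)$ which agrees with $f$ on $A$ and with $g$ on $B$, so $\nu(f)=\nu(f')=\nu(g)$. Since $\nu$ is not constant by (O1), $A\cap B$ is nonempty. By Lemma~\ref{lem: operators}(2), $\nu\in W_\alpha(A\cap B)$. If $(A_i)$ is a down-directed family in $\V(X)$ with intersection $A$, then $\Diamond_{A_i}u$ converges to $\Diamond_Au$ for each $u\in C(X)$. Therefore, condition (b) of Lemma~\ref{lem: operators}(2) passes from the $A_i$ to $A$.
\end{proof}

There are two ways to force preservation of preimages. We can carry the operator $\Diamond_A$ along as part of the data, or we can require that $\nu$ itself play the role of $\Diamond_A$ in \eqref{eq: K}. For $y\in Q\times Q$ we write $|y|$ for the distance from $y$ to $(0,0)$.

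\begin{definition}\label{def: M and B}
\begin{enumerate}
\item[]
\item Let $M_\alpha(X)$ be the set of $(A,\nu)\in\V(X)\times N_\alpha(X)$ such that for all $f,g\in C(X,Q)$,
\begin{equation}\label{eq: M}
|\nu(f)-\nu(g)|\le\omega_\alpha(\Diamond_Ad(f,g)).
\end{equation}
\item Let $B_\alpha(X)$ be the set of $\nu\in W_\alpha(X)$ such that for all $f,g\in C(X,Q)$ and $u\in C(X,I)$ with $d(f,g)\le u$,
\begin{equation}\label{eq: B}
d(\nu(f),\nu(g))\le\omega_\alpha(|\nu(\iota u)|).
\end{equation}
\end{enumerate}
\end{definition}

Both conditions define closed sets and are preserved by maps, the first by \eqref{eq: natural}. So $M_\alpha$ is a subfunctor of $\V\times N_\alpha$ and $B_\alpha$ is a subfunctor of $W_\alpha$.

\begin{proposition}\label{prop: M}
$M_\alpha$ is normal.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem: operators}(2), $M_\alpha(X)=\{(A,\nu)\mid A\in\V(X),\ \nu\in N_\alpha(A)\}$. Therefore, $M_\alpha(C)=\{(A,\nu)\in M_\alpha(X)\mid A\subseteq C\}$ for closed $C\subseteq X$, so $M_\alpha$ preserves intersections and preimages. If $h:X\to Y$ is onto and $(A,\nu)\in M_\alpha(Y)$, then $\nu$ lifts to some $\nu'\in N_\alpha(h^{-1}(A))$, and $(h^{-1}(A),\nu')$ is mapped to $(A,\nu)$. Thus, $M_\alpha$ is epimorphic.

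Let $X=\varprojlim X_i$. A thread of $\varprojlim M_\alpha(X_i)$ comes from a unique $(A,\nu)\in\V(X)\times N_\alpha(X)$. By \eqref{eq: natural}, the inequality \eqref{eq: M} holds for maps that factor through some $X_i$, and hence for all maps by density. So $M_\alpha$ is continuous. The other conditions follow from Lemmas~\ref{lem: operators}(1) and~\ref{lem: separate}(2).
\end{proof}

\begin{proposition}\label{prop: B}
$B_\alpha$ is almost normal.
\end{proposition}

\begin{proof}
If $d(q,q')\le s\in I$, then $d(e(q),e(q'))\le s\le\omega_\alpha(|e(\iota s)|)$. Thus, $B_\alpha(1)=\{e\}$. Maps $f,g,u$ on a closed set $A\subseteq X$ with $d(f,g)\le u$ extend to maps on $X$ with the same property: extend each of them and replace $u$ by $u\vee d(f,g)$. Consequently,
\begin{equation}\label{eq: B restrict}
B_\alpha(X)\cap W_\alpha(A)=B_\alpha(A),
\end{equation}
so $B_\alpha$ preserves intersections.

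Let $X=\varprojlim X_i$ and let $\nu\in W_\alpha(X)$ be mapped into each $B_\alpha(X_i)$. Given $f,g,u$ on $X$ with $d(f,g)\le u$, take $f',g',u'$ on some $X_i$ whose composites with $p_i$ are within $\varepsilon$ of $f,g,u$. Then $u''=u'\vee d(f',g')$ satisfies $\|u''p_i-u\|\le2\varepsilon$, and \eqref{eq: B} holds for $f'p_i,g'p_i,u''p_i$. Letting $\varepsilon\to0$ gives \eqref{eq: B} for $f,g,u$. Therefore, $B_\alpha$ is continuous, and so it is admissible by Lemma~\ref{lem: separate}(2).

To see that preimages are preserved, let $h:X\to Y$, let $C\subseteq Y$ be closed, and suppose that $\nu\in B_\alpha(X)$ is mapped into $B_\alpha(C)$. Let $C'$ be a closed neighborhood of $C$, and take $v:Y\to I$ with $v=0$ on $C$ and $v=1$ off $C'$. Then $\nu(\iota vh)=e(0)=(0,0)$. If $f$ and $g$ agree on $h^{-1}(C')$, then $d(f,g)\le vh$, so $\nu(f)=\nu(g)$ by \eqref{eq: B}. As $\nu$ is not constant, $h^{-1}(C')\ne\varnothing$, and $\nu\in W_\alpha(h^{-1}(C'))$ by Lemma~\ref{lem: operators}(2). Intersecting over all $C'$ and using \eqref{eq: B restrict} yields $\nu\in B_\alpha(h^{-1}(C))$. The reverse inclusion holds for every monomorphic functor.
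\end{proof}

\begin{notation}
Let $\widehat B_\alpha$ be the normal functor obtained by applying Proposition~\ref{prop: extension} to $H=B_\alpha$ and $S=B_\alpha|_\Fin$. It contains every epimorphic subfunctor of $B_\alpha$.
\end{notation}

\section{Representation by operators}\label{sec: representation}

In this section we show that the points of an arbitrary admissible functor can be viewed as $\alpha$-operators.

\begin{lemma}\label{lem: phi}
If $F$ is admissible, then there is an embedding $\varphi:F(Q)\to Q\times Q$ with $\varphi(\eta(q))=(q,0)$ for each $q\in Q$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem: separate}(2) and Tietze's theorem, there is $r:F(Q)\to Q$ with $r\eta$ the identity. Since $F(Q)$ is metrizable, the set of maps $F(Q)\to I$ vanishing on $\eta(Q)$ has a dense sequence $(s_n)$. Let $s(a)=(2^{-n}s_n(a))_n\in Q$. By Urysohn's lemma, $s$ separates any two points which do not both lie in $\eta(Q)$, and $r$ separates the points of $\eta(Q)$. So we may take $\varphi=(r,s)$.
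\end{proof}

\begin{theorem}\label{thm: representation}
Let $F$ be admissible. There is $\alpha_F\in\N^\N$ such that the following hold for each $\alpha\ge\alpha_F$.
\begin{enumerate}
\item $F$ embeds into $W_\alpha$.
\item If $F$ is almost normal, then $F$ embeds into $B_\alpha$.
\item If $F$ is normal, then $F$ embeds into $\widehat B_\alpha$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1). Take $\varphi$ from Lemma~\ref{lem: phi}, and for $a\in F(X)$ let
\[
\nu_a(f)=\varphi(Ff(a)).
\]
Then $\nu_a(q)=\varphi(\eta(q))=(q,0)$. Since $Q\times Q$ has diameter $1$, we may assume that $m_\varphi\le1$. By Lemmas~\ref{lem: modulus} and~\ref{lem: omega}(1), $\nu_a$ satisfies (O2) for all sufficiently large $\alpha$, with a bound on $\alpha$ independent of $X$ and $a$. The map $a\mapsto\nu_a$ is continuous and natural in $X$, and it is one-to-one by Lemma~\ref{lem: separate}(1).

(2). Let $Y=\{(q,q',s)\in Q\times Q\times I\mid d(q,q')\le s\}$, with projections $\pi_1,\pi_2,\pi_3$. Define continuous functions $D,E:F(Y)\to I$ by
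\[
D(c)=d(\nu_c(\pi_1),\nu_c(\pi_2))\quad\mbox{and}\quad E(c)=|\nu_c(\iota\pi_3)|.
\]
If $E(c)=0$, then $F(\iota\pi_3)(c)=\eta(0)\in F(\{0\})$. Since $F$ preserves preimages, $c\in F(\pi_3^{-1}(0))$. The maps $\pi_1$ and $\pi_2$ agree on $\pi_3^{-1}(0)$, so $D(c)=0$. By compactness, $m(t)=\max\{D(c)\mid E(c)\le t\}$ tends to $m(0)=0$ as $t\to0$. By Lemma~\ref{lem: omega}(1), $D\le\omega_\alpha\circ E$ for all sufficiently large $\alpha$.

Now let $a\in F(X)$ and $d(f,g)\le u$. Then $(f,g,u)$ maps $X$ to $Y$, and the inequality $D(c)\le\omega_\alpha(E(c))$ for $c=F(f,g,u)(a)$ is exactly \eqref{eq: B} for $\nu_a$.

(3). The image of $F$ under the embedding in (2) is an epimorphic subfunctor of $B_\alpha$, so it is contained in $\widehat B_\alpha$.
\end{proof}

\section{Universal functors}\label{sec: universal}

In this section we answer (Q1). Lemma~\ref{lem: modulus} limits how far a point of $G(I)$ can move when $I$ is perturbed by $\delta$. We show that for large $\alpha$ there are two points of $M_\alpha(I)$ which are joined by so few such moves that $G$ cannot keep them apart.

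Define $\theta:C(I,Q)\to[0,1/8]$ by
\[
\theta(f)=\tfrac12\max\{0,\tfrac14-\|f-\iota\|\}.
\]
Then $|\theta(f)-\theta(g)|\le\frac12\|f-g\|$, and $\theta$ vanishes on constants since they are at distance at least $1/2$ from $\iota$. Therefore, $a_t=(I,t\theta)$ belongs to $M_\alpha(I)$ for each $t\in I$ and each $\alpha$. Because $\theta(\iota)=1/8$, we have $a_0\ne a_1$.

\begin{lemma}\label{lem: step}
Let $n\ge1$, $\Delta=\Delta_{1/n}(I)$, and $t,t'\in I$ with $|t-t'|\le\omega_\alpha(\frac1{4n})$. There is $c\in M_\alpha(\Delta)$ with $M_\alpha\pi_1(c)=a_t$ and $M_\alpha\pi_2(c)=a_{t'}$.
\end{lemma}

\begin{proof}
Let $f,g\in C(I,Q)$ and $r=\|f\pi_1-g\pi_2\|$, the supremum being taken over $\Delta$. We claim that
\begin{equation}\label{eq: cross}
|t\theta(f)-t'\theta(g)|\le\omega_\alpha(r).
\end{equation}
Since $\Delta$ contains the diagonal, $\|f-g\|\le r$. Thus,
\[
|t\theta(f)-t'\theta(g)|\le|t-t'|\,\theta(f)+\tfrac r2\le|t-t'|\,\theta(f)+\tfrac12\omega_\alpha(r).
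\]
This proves \eqref{eq: cross} if $\theta(f)=0$. Suppose that $\theta(f)>0$. Then $\|f-\iota\|<1/4$, so $d(f(0),f(1))>1/2$. On the other hand, for $(s,s')\in\Delta$,
\[
d(f(s),f(s'))\le d(f(s),g(s'))+d(g(s'),f(s'))\le2r,
\]
so $d(f(0),f(1))\le2nr$. Therefore, $r>\frac1{4n}$, and hence $|t-t'|\le\omega_\alpha(r)$. As $\theta(f)\le1/8$, the claim follows.

Set $\nu(f\pi_1)=t\theta(f)$ and $\nu(g\pi_2)=t'\theta(g)$. By \eqref{eq: cross}, and since $\pi_1,\pi_2$ are onto, $\nu$ is well defined and satisfies (O2) on its domain. This domain contains the constants, on which $\nu$ vanishes. By Lemma~\ref{lem: omega}(2), $\nu$ extends to a member of $N_\alpha(\Delta)$. We take $c=(\Delta,\nu)$.
\end{proof}

\begin{proposition}\label{prop: collapse}
Let $G$ be monomorphic and preserve intersections, and let $G(I)$ be metrizable. There is $\beta_G\in\N^\N$ with the following property. If $\alpha(k)\ge\beta_G(k)$ for infinitely many $k$, then $\tau_I(a_0)=\tau_I(a_1)$ for every natural transformation $\tau:M_\alpha\to G$.
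\end{proposition}

\begin{proof}
Fix a metric $d$ on $G(I)$ and let $m$ be the function given by Lemma~\ref{lem: modulus} for the identity map of $G(I)$. Choose $n_k\ge1$ with $m(1/n_k)\le4^{-k}$, and let $\beta_G(k)=4n_k$.

Suppose that $\alpha(k)\ge4n_k$, so $\omega_\alpha(\frac1{4n_k})\ge2^{-k}$. For $t,t'\in I$ with $|t-t'|=2^{-k}$, take $c$ from Lemma~\ref{lem: step} with $n=n_k$. By naturality, $G\pi_1$ and $G\pi_2$ send $\tau_\Delta(c)$ to $\tau_I(a_t)$ and $\tau_I(a_{t'})$. Since $\|\pi_1-\pi_2\|\le1/n_k$ on $\Delta$, these two points are within $4^{-k}$ of each other. Going from $t=0$ to $t=1$ in $2^k$ steps yields
\[
d(\tau_I(a_0),\tau_I(a_1))\le2^k\cdot4^{-k}=2^{-k}.
\]
As this holds for infinitely many $k$, the distance is $0$.
\end{proof}

We recall that $\dom$ is the least size of a subset of $\N^\N$ that is cofinal in the pointwise order. The same cardinal results from the order of eventual domination, and $\aleph_1\le\dom\le\cont$ (see \cite[Sec.~2]{Bla10}). Combining Theorem~\ref{thm: representation} with Proposition~\ref{prop: collapse}, we obtain:

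\begin{theorem}\label{thm: universal}
Let $\mathcal C$ be the class of normal, of weakly normal, or of almost normal functors.
\begin{enumerate}
\item There is a family of $\dom$ members of $\mathcal C$ such that each member of $\mathcal C$ embeds into one of them.
\item For each family of fewer than $\dom$ admissible functors, there is a normal functor which embeds into none of them.
\end{enumerate}
In particular, there is no universal normal, weakly normal, or almost normal functor.
\end{theorem}

\begin{proof}
(1). Let $\alpha$ range over a pointwise cofinal set of size $\dom$. By Theorem~\ref{thm: representation}, we may take the functors $\widehat B_\alpha$, $W_\alpha$, or $B_\alpha$, respectively. They lie in $\mathcal C$ by Propositions~\ref{prop: extension}, \ref{prop: W}, and~\ref{prop: B}.

(2). As $G$ ranges over the family, the functions $\beta_G$ are too few to be cofinal under eventual domination. So there is $\alpha$ such that, for each $G$, we have $\alpha(k)>\beta_G(k)$ for infinitely many $k$. The functor $M_\alpha$ is normal by Proposition~\ref{prop: M}, and it embeds into no $G$ by Proposition~\ref{prop: collapse}.
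\end{proof}

\section{Zero-dimensional covers}\label{sec: covers}

In this section we answer (Q3). Let $M$ be the normal functor $M_\alpha$ for $\alpha=0$, so that $\omega_\alpha(t)=\min\{1,t\}$. We first construct a sequence of subfunctors of $M|_\Fin$ with finite values.

For $k\ge1$, fix a finite set $\Gamma_k\subseteq Q$ such that each point of $Q$ is within $1/k$ of a point of $\Gamma_k$. For $q\in\Gamma_k$ let
\[
\ell_{k,q}(y)=\big((2-k\,d(y,q))\wedge1\big)\vee0.
\]
This function is $1$ if $d(y,q)\le1/k$ and $0$ if $d(y,q)\ge2/k$. Let $\Lambda_k$ consist of the functions $\ell_{k,q}$ and the constants $0,\frac1k,\dots,1$. It is a finite set of $k$-Lipschitz functions $Q\to I$.

\begin{definition}
Let $X\in\Fin$ and $A\in\V(X)$.
\begin{enumerate}
\item Let $L_k(A)$ be the lattice of functions $C(X,Q)\to I$ generated, under pointwise meet and join, by the functions $f\mapsto\ell(f(x))$ with $\ell\in\Lambda_k$ and $x\in A$.
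\item For $\lambda\in L_k(A)$, let $\bar\lambda:Q\to I$ be the restriction of $\lambda$ to constants, and let
\[
\lambda^A(f)=\frac1{2k}\big(\lambda(f)-\Box_A(\bar\lambda f)\big).
\]
\item Let $T_k(X)=\{(A,\lambda^A)\mid A\in\V(X),\ \lambda\in L_k(A)\}$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem: T}
$T_k$ is a subfunctor of $M|_\Fin$, and each $T_k(X)$ is finite.
\end{lemma}

\begin{proof}
Each $\lambda\in L_k(A)$ satisfies $|\lambda(f)-\lambda(g)|\le k\,\Diamond_Ad(f,g)$, because this inequality holds for the generators and is preserved by meets and joins. In particular, $\bar\lambda$ is $k$-Lipschitz. By \eqref{eq: K}, $|\lambda^A(f)-\lambda^A(g)|\le\Diamond_Ad(f,g)$. Since $\lambda^A$ vanishes on constants, $(A,\lambda^A)\in M(X)$.

For $h:X\to Y$, the function $\mu(f)=\lambda(fh)$ belongs to $L_k(h(A))$, and $\bar\mu=\bar\lambda$. By \eqref{eq: natural}, $Mh$ sends $(A,\lambda^A)$ to $(h(A),\mu^{h(A)})$. Finally, $L_k(A)$ is finite since it is a finitely generated distributive lattice.
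\end{proof}

\begin{definition}\label{def: U}
Let $H$ be the normal functor $\prod_{k\ge1}M$, let $T$ be the subfunctor $\prod_{k\ge1}T_k$ of $H|_\Fin$, and let $U=\widehat T$.
\end{definition}

The functor $U$ is normal by Proposition~\ref{prop: extension}. For finite $X$, the space $U(X)=T(X)$ is a countable product of finite spaces. Since $U$ is continuous, it is zero-dimensional, and therefore so are all its subfunctors.

For the rest of the section fix a weakly normal functor $F$. As $F(Q)$ is metrizable, there is a sequence of maps $\varphi_k:F(Q)\to I$, $k\ge1$, which separates points and in which each term occurs infinitely often. Choose the functions $m_\varphi$ of Lemma~\ref{lem: modulus} once for each distinct term $\varphi$, and let
\[
\varepsilon_k=2\big(m_{\varphi_k}(2/k)+1/k\big).
\]
Then $\varepsilon_k\to0$ along each infinite set of indices on which $\varphi_k$ is the same function.

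\begin{definition}
Let $X\in\KHaus$, $b=((A_k,\nu_k))_k\in H(X)$, and $a\in F(X)$. We write $b\rhd a$ if for all $k\ge1$ and $f\in C(X,Q)$,
\begin{equation}\label{eq: track}
\big|2k\,\nu_k(f)+\Box_{A_k}(\varphi_k\eta f)-\varphi_k(Ff(a))\big|\le\varepsilon_k.
\end{equation}
\end{definition}

\begin{lemma}\label{lem: track}
\begin{enumerate}
\item[]
\item The relation $\rhd$ is closed in $H(X)\times F(X)$.
\item If $h:X\to Y$ and $b\rhd a$, then $Hh(b)\rhd Fh(a)$.
\item If $b\rhd a$ and $b\rhd a'$, then $a=a'$.
\item If $X$ is finite and $a\in F(X)$, then $b\rhd a$ for some $b\in T(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1). For fixed $k$ and $f$, the left side of \eqref{eq: track} is continuous in $(b,a)$.

(2). By \eqref{eq: natural}, the required inequality for $f\in C(Y,Q)$ is \eqref{eq: track} for $fh$.

(3). We have $|\varphi_k(Ff(a))-\varphi_k(Ff(a'))|\le2\varepsilon_k$ for all $k$ and $f$. Since each term of the sequence recurs with $\varepsilon_k\to0$, the left side is always $0$. So $Ff(a)=Ff(a')$ for all $f$, and $a=a'$ by Lemma~\ref{lem: separate}(1).

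(4). Fix $k$ and let $\psi(f)=\varphi_k(Ff(a))$. For $g:X\to\Gamma_k$ let $c_g=\lfloor k\psi(g)\rfloor/k$, and define $\lambda_k\in L_k(X)$ as the join of boxes
\[
\lambda_k(f)=\bigvee_{g:X\to\Gamma_k}\Box_X\big(x\mapsto c_g\wedge\ell_{k,g(x)}(f(x))\big).
\]
For each $f$ there is $g$ with $\|f-g\|\le1/k$. The joinand indexed by this $g$ equals $c_g$, and
\[
c_g\ge\psi(g)-1/k\ge\psi(f)-\varepsilon_k/2.
\]
On the other hand, the joinand indexed by $g$ is $0$ if $\|f-g\|>2/k$, and otherwise it is at most $\psi(g)\le\psi(f)+\varepsilon_k/2$. Thus, $|\lambda_k(f)-\psi(f)|\le\varepsilon_k/2$ for all $f$. Restricting to constants gives $|\bar\lambda_k-\varphi_k\eta|\le\varepsilon_k/2$. Now
\[
2k\,\lambda_k^X(f)+\Box_X(\varphi_k\eta f)-\psi(f)=\big(\lambda_k(f)-\psi(f)\big)+\big(\Box_X(\varphi_k\eta f)-\Box_X(\bar\lambda_kf)\big),
\]
and by \eqref{eq: K} this has absolute value at most $\varepsilon_k$. So we may take $b=((X,\lambda_k^X))_k$.
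\end{proof}

For $X\in\Fin$ let
\[
S_F(X)=\{b\in T(X)\mid b\rhd a\mbox{ for some }a\in F(X)\}.
\]
By Lemma~\ref{lem: track} and compactness of $F(X)$, this defines a subfunctor of $T$ with $S_F(1)\ne\varnothing$. By Proposition~\ref{prop: extension}, $\widehat S_F$ is a normal subfunctor of $U$.

\begin{lemma}\label{lem: total}
For each $X\in\KHaus$ and $b\in\widehat S_F(X)$ there is $a\in F(X)$ with $b\rhd a$.
\end{lemma}

\begin{proof}
First let $X$ be a Stone space. For each finite quotient $h:X\to Y$ there is $a_h\in F(Y)$ with $Hh(b)\rhd a_h$. By (2) and (3) of Lemma~\ref{lem: track}, these points form a thread. Since $F$ is continuous, there is $a\in F(X)$ with $Fh(a)=a_h$ for all $h$. Then \eqref{eq: track} holds for each $f$ that factors through a finite quotient. Such $f$ are dense in $C(X,Q)$, and the left side of \eqref{eq: track} is continuous in $f$ by (O2), \eqref{eq: K}, and Lemma~\ref{lem: modulus}. Therefore, $b\rhd a$.

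For arbitrary $X$, take a map $\pi$ from a Stone space $Z$ onto $X$. Then $b=H\pi(b')$ for some $b'\in\widehat S_F(Z)$. We have $b'\rhd a'$ for some $a'$, so $b\rhd F\pi(a')$.
\end{proof}

\begin{theorem}\label{thm: cover}
Every weakly normal functor $F$ is a quotient of a zero-dimensional normal subfunctor of the zero-dimensional normal functor $U$.
\[
\begin{tikzcd}[column sep=4pc]
\widehat S_F \arrow[r,hookrightarrow] \arrow[d,twoheadrightarrow,"\tau"'] & U\\
F &
\end{tikzcd}
\]
In particular, every normal functor is a quotient of a zero-dimensional normal functor.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem: total} and~\ref{lem: track}(3), the relation $\rhd$ restricts to a function $\tau_X:\widehat S_F(X)\to F(X)$. Its graph is closed by Lemma~\ref{lem: track}(1), so it is continuous, and it is natural by Lemma~\ref{lem: track}(2).

It remains to see that $\tau_X$ is onto. For finite $X$ this is Lemma~\ref{lem: track}(4). Let $X$ be a Stone space and $C$ the image of $\tau_X$. For each finite quotient $h:X\to Y$, the map $Fh\circ\tau_X=\tau_Y\circ\widehat S_Fh$ is onto, so $Fh(C)=F(Y)$. By Lemma~\ref{lem: compactness}, $C=F(X)$. Finally, let $\pi$ map a Stone space $Z$ onto an arbitrary $X$. Since $F$ is epimorphic, $\tau_X\circ\widehat S_F\pi=F\pi\circ\tau_Z$ is onto, and hence so is $\tau_X$.
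\end{proof}

\begin{remark}
A quotient of an epimorphic functor is epimorphic. So the admissible functors that are quotients of zero-dimensional normal functors are exactly the weakly normal ones.
\end{remark}

\section{Couniversal functors}\label{sec: couniversal}

In this section we answer (Q2) by a counting argument inside the functor $M$ of Section~\ref{sec: covers}.

For $n\ge2$ and $f:n\to Q$, let $s_1\ge s_2$ be the two largest entries, counted with multiplicity, in the list of first coordinates of $f(0),\dots,f(n-1)$. Set $\nu_n(f)=(s_1-s_2)/2$. Then $\nu_n$ is nonexpansive and vanishes on constants, so $b_n=(n,\nu_n)$ belongs to $M(n)$. For a nonempty set $E\subseteq\{2,3,\dots\}$ and $X\in\Fin$ let
\[
D_E(X)=\{Mh(b_n)\mid n\in E,\ h:n\to X\}.
\]
We write $D$ for $D_E$ when $E=\{2,3,\dots\}$.

\begin{lemma}\label{lem: D}
\begin{enumerate}
\item[]
\item Each $D(X)$ is finite, so each $D_E$ is a subfunctor of $M|_\Fin$.
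\item The maps $M\chi$ with $\chi:X\to2$ separate the points of $D(X)$.
\item $b_n\in D_E(n)$ iff $n\in E$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $h:n\to X$ define $\mu_h:X\to\{0,1,2\}$ by $\mu_h(x)=\min\{|h^{-1}(x)|,2\}$. The point $Mh(b_n)=(A,\nu)$ is determined by $\mu_h$, since only the two largest entries of a list matter. This proves (1).

Conversely, let $\chi_x:X\to2\subseteq I$ be the characteristic function of $\{x\}$. Then $\mu_h(x)=0$ iff $1\notin\chi_x(A)$, and $\mu_h(x)=1$ iff $\nu(\iota\chi_x)=1/2$. So $\mu_h(x)$ can be read off from $M\chi_x(A,\nu)$, which proves (2).

If $b_n=Mh(b_{n'})$ for some $n'\in E$ and $h:n'\to n$, then by the previous paragraph $\mu_h$ is constantly $1$. Thus, $h$ is a bijection and $n=n'\in E$. The converse in (3) is clear.
\end{proof}

\begin{proposition}\label{prop: countable}
Let $G:\KHaus\to\KHaus$ be any functor with $G(2)$ metrizable. There are only countably many $E$ such that $\widehat D_E$ is a quotient of $G$.
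\end{proposition}

\begin{proof}
Let $\sigma:G|_\Fin\to D$ be a natural transformation. Since $M\chi\circ\sigma_X=\sigma_2\circ G\chi$ for each $\chi:X\to2$, Lemma~\ref{lem: D}(2) shows that $\sigma$ is determined by $\sigma_2$. This is a continuous map from a compact metrizable space to the finite space $D(2)$. As $G(2)$ has only countably many clopen sets, there are only countably many $\sigma$.

If $\widehat D_E$ is a quotient of $G$, then restricting to $\Fin$ gives such a $\sigma$ whose image is $D_E$. By Lemma~\ref{lem: D}(3), $\sigma$ determines $E$.
\end{proof}

\begin{theorem}\label{thm: couniversal}
\begin{enumerate}
\item[]
\item There is a family of $\cont$ zero-dimensional normal functors such that each weakly normal functor is a quotient of one of them.
\item For each family of fewer than $\cont$ admissible functors, there is a normal functor, finite on finite spaces, which is a quotient of none of them.
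\end{enumerate}
In particular, there is no couniversal normal, weakly normal, or almost normal functor.
\end{theorem}

\begin{proof}
(1). A subfunctor $S$ of $T$ is determined by the closed subsets $S(n)$ of the compact metrizable spaces $T(n)$. So there are at most $\cont$ functors $\widehat S$ with $S\subseteq T$, and Theorem~\ref{thm: cover} applies.

(2). If $G$ is admissible, then $G(2)$ embeds into $G(I)$ and so is metrizable. By Proposition~\ref{prop: countable}, fewer than $\cont$ of the $\cont$ sets $E$ have the property that $\widehat D_E$ is a quotient of a member of the family. For any other $E$, the functor $\widehat D_E$ is as required, by Proposition~\ref{prop: extension} and Lemma~\ref{lem: D}(1).
\end{proof}

\section{Concluding Remarks}

We close by comparing the three answers and recording two questions that they suggest.

\begin{remark}
\begin{enumerate}
\item[]
\item The least number of normal functors needed to obtain all normal functors is $\dom$ if we use subfunctors, $\cont$ if we use quotients, and $1$ if we use quotients of subfunctors. In particular, neither step in Theorem~\ref{thm: cover} can be omitted, whatever admissible functor is put in place of $U$. Since $\dom<\cont$ and $\dom=\cont$ are both consistent (see \cite{Bla10}), the equality of the first two numbers is independent of ZFC.

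\item Theorem~\ref{thm: universal} uses the whole scale $(M_\alpha)$. We do not know whether every countable family of normal functors embeds into a single normal functor, as the Hartman--Mycielski functors do \cite{Rad03}. Products do not settle this, because a factor need not embed into a product of functors.

\item Many normal functors carry a monad structure, and the construction of $\widehat S_F$ takes no account of it. It would be of interest to know whether every monad on $\KHaus$ with normal underlying functor is a quotient, as a monad, of one whose underlying functor is normal and zero-dimensional.
\end{enumerate}
\end{remark}

\begin{thebibliography}{99}

\bibitem{BBGRZ07}
T.~Banakh, B.~Bokalo, I.~Guran, T.~Radul, and M.~Zarichnyi, \emph{Problems from the Lviv topological seminar}, Open Problems in Topology II (E.~Pearl, ed.), Elsevier, Amsterdam, 2007, pp.~655--667.

\bibitem{BKM11}
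T.~Banakh, A.~Kucharski, and M.~Martynenko, \emph{On functors preserving skeletal maps and skeletally generated compacta}, arXiv:1108.4197.

\bibitem{BCM19}
G.~Bezhanishvili, L.~Carai, and P.~J. Morandi, \emph{Modal operators on rings of continuous functions}, J. Symb. Log. \textbf{87} (2022), 1322--1348 (preprint, 2019).

\bibitem{BCM22}
G.~Bezhanishvili, L.~Carai, and P.~J. Morandi, \emph{The Vietoris functor and modal operators on rings of continuous functions}, Ann. Pure Appl. Logic \textbf{173} (2022); arXiv:2010.16352.

\bibitem{Bla10}
A.~Blass, \emph{Combinatorial cardinal characteristics of the continuum}, Handbook of Set Theory, Springer, Dordrecht, 2010, pp.~395--489.

\bibitem{Cam02}
J.~Camargo, \emph{The functor of nonexpanding functionals}, Rev. Integr. Temas Mat. \textbf{20} (2002), 1--12.

\bibitem{KR12}
L.~Karchevska and T.~Radul, \emph{On extension of functors}, Comment. Math. Univ. Carolin. \textbf{53} (2012); arXiv:1106.0404.

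\bibitem{McS34}
E.~J. McShane, \emph{Extension of range of functions}, Bull. Amer. Math. Soc. \textbf{40} (1934), 837--842.

\bibitem{Pip02}
N.~Pippenger, \emph{Galois theory for minors of finite functions}, Discrete Math. \textbf{254} (2002), 405--419.

\bibitem{Rad97}
T.~Radul, \emph{A functional representation of the hyperspace monad}, Comment. Math. Univ. Carolin. \textbf{38} (1997), 165--168.

\bibitem{Rad01}
T.~Radul, \emph{Functional representations of Lawson monads}, Appl. Categ. Structures \textbf{9} (2001), 457--463.

\bibitem{Rad03}
T.~Radul, \emph{A normal functor based on the Hartman--Mycielski construction}, Mat. Stud. \textbf{19} (2003), 201--207.

\bibitem{RR08}
T.~Radul and D.~Repov\v{s}, \emph{Hartman--Mycielski functor of non-metrizable compacta}, arXiv:0804.3163.

\bibitem{Sch08}
L.~Schr\"oder, \emph{Expressivity of coalgebraic modal logic: the limits and beyond}, Theoret. Comput. Sci. \textbf{390} (2008), 230--247.

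\bibitem{Shc81}
E.~V. Shchepin, \emph{Functors and uncountable powers of compacta}, Uspekhi Mat. Nauk \textbf{36} (1981), no.~3, 3--62.

\bibitem{TZ99}
A.~Teleiko and M.~Zarichnyi, \emph{Categorical topology of compact Hausdorff spaces}, VNTL Publishers, Lviv, 1999.

\end{thebibliography}
\end{document}
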